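\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Two-sided harmonic measure and an exponent below $1/4$\\ in the shortest path problem of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
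Let $f$ be a monic polynomial of degree $n$ with its zeros in the closed unit disk, and let $S(n)$ be the worst-case length of a shortest path from $0$ to the unit circle inside $\{|f|\le1\}$. We prove that
\[
n^{c}\le S(n)\le n^{0.2416}
\]
for large $n$, with an absolute constant $c>0$. The previous bounds were $c\sqrt{\log n}$ and $\pi n$. The upper bound rests on a multifractal form of Beurling's inequality, valid for every Jordan curve: if the product of the inner and outer harmonic measures is at least $r^{2\alpha}$ at scale $r$ on a set of dimension $d>1$, then $d(d-1)\le\frac{3\sqrt3}{4}(2-d)(\alpha-d)$. Its proof uses an area inequality for logarithmic potentials, a count of critical points, and a quasiconformal deformation.
\end{abstract}

\section{Introduction}

Let
\[
f(z)=\prod_{j=1}^n(z-a_j),\qquad |a_j|\le1,
\]
and let $E_f$ be the part of the closed unit disk where $|f|\le1$. Clunie and Netanyahu showed that $E_f$ joins the origin to the unit circle. Problem 4.22 in Hayman's collection, due to Erd\H{o}s, asks how long the shortest connection can be \cite{HL}. It is Problem 1120 in the Erd\H{o}s Problems database. Write $S(n)$ for the extremal length. Its unboundedness can be read off from an approximation theorem of Mac Lane \cite{MacLane}. Pendyala \cite{Pendyala} recently proved
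\[
c\sqrt{\log n}\le S(n)\le\pi n .
\]
We show that $S(n)$ grows at least like a power of $n$, and that the power is smaller than $1/4$.

The reason for so small an exponent is that an exit path, suitably chosen, must be accessible to harmonic measure from both of its sides. Such curves cannot be very long. To make this quantitative we prove a theorem about arbitrary Jordan curves.

Let $\omega_+,\omega_-$ be the harmonic measures of the two sides of a Jordan curve. Beurling's inequality says that $\omega_+(B(x,r))\,\omega_-(B(x,r))\le Cr^2$; see \cite{BCGJ}. We ask for the dimension $d$ of the set where this product is at least $r^{2\alpha}$, with $\alpha>1$. Following the proof of Brennan's conjecture \cite{OpenAI}, Binder, Ivrii, Prause and Smirnov \cite{BIPS} bounded the universal integral means spectrum by $t^2/4$ for $|t|\le2$. This gives $d\le2-1/\alpha$, using one side of the curve only. The expected two-sided bound is $d\le2\alpha/(\alpha+1)$, that is,
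\begin{equation}\label{eq:conj}
d(d-1)\le(2-d)(\alpha-d).
\end{equation}
We recall this prediction as being due to Astala, Prause and Smirnov, although we cannot give a printed reference. We prove \eqref{eq:conj} with the factor $3\sqrt3/4=1.299\ldots$ on the right. This is stronger than $d\le 2-1/\alpha$ for every $\alpha>1$.

The proof of the two-sided bound has three steps. We first bound from above the integral of the semiconcavity constant of a logarithmic potential, by the contact-set method of Alexandrov, Bakelman and Pucci \cite{CC}. We then bound the same integral from below on each side of the curve separately. This step borrows from the proof of Brennan's conjecture \cite{OpenAI,BIPS} the idea of matching extrema with saddle points. The room left between the two bounds limits how fast the curve can respond to a quasiconformal deformation, and an extremal argument finishes the proof. Following entropy and contraction rates along such deformations goes back to Astala \cite{Astala} and Smirnov \cite{Smirnov}. From \cite{Pendyala} we take the reflection of the zeros in the upper bound, and the use of Faber polynomials in the lower bound.

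Here are the precise statements. Put
\[
\beta=\frac{3\sqrt3}{2},\qquad \sigma=\frac{\beta}{(1+\sqrt{2\beta})^2}=0.24156\ldots
\]

\begin{definition}
$S(n)$ is the supremum, over all $f$ of degree $n$ as above, of the infimum of the lengths of paths in $E_f$ from $0$ to $\partial\D$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c>0$ such that, for every $\eps>0$ and all sufficiently large $n$,
\[
n^c\le S(n)\le n^{\sigma+\eps}.
\]
\end{theorem}

\begin{theorem}[Two-sided estimate]\label{thm:two}
Let $0<\kappa\le1$ and $\eps>0$. Let $\Omega_+,\Omega_-\subset\C$ be disjoint simply connected domains, with Green functions $g_\pm$ whose poles lie outside $B(0,2)$. Suppose that $\D$ contains $N$ disjoint disks of radius $r$, the $j$-th of which contains points $p_j^\pm\in\Omega_\pm$ with $g_+(p_j^+)\,g_-(p_j^-)\ge\omega^2$. Then
\begin{equation}\label{eq:two}
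N^{1+2\kappa+(\beta-1)\kappa^2}\;r^2\;\omega^{\beta\kappa^2+\eps}\le C(\kappa,\eps).
\end{equation}
\end{theorem}

\begin{corollary}[Multifractal Beurling inequality]\label{cor:dim}
Let $\alpha\ge1$. On any Jordan curve, the Hausdorff dimension $d$ of the set of $x$ such that $\omega_+(B(x,r))\,\omega_-(B(x,r))\ge r^{2\alpha}$ for arbitrarily small $r$ satisfies
\[
d(d-1)\le\frac{3\sqrt3}{4}\,(2-d)(\alpha-d).
\]
\end{corollary}

We do not determine the exact exponent of $S(n)$, and we do not prove \eqref{eq:conj} itself.

\section{Preliminaries and normalizations}

We write $B(x,r)$ for an open disk, $dA$ for area, and $dm=dA/\pi$. The letters $c,C$ denote positive constants whose values may vary.

The hyperbolic metric of a simply connected domain $\Omega$ has curvature $-1$. By Koebe's theorem its density lies between $1/(2\dist(z,\partial\Omega))$ and $2/\dist(z,\partial\Omega)$. The hyperbolic distance $\varrho$ and the Green function satisfy, for every $x\notin\Omega$,
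\begin{equation}\label{eq:koebe}
\varrho(z,z')\ge\frac12\log\Bigl(1+\frac{|z-z'|}{|z-x|}\Bigr),
\qquad g_\Omega(z,z')=\log\coth\frac{\varrho(z,z')}2 .
\end{equation}
We use Beurling's projection theorem in this form: if $\partial\Omega$ is connected and unbounded, a set $E\subset\partial\Omega$ has harmonic measure at most $C(\diam E/\dist(z,E))^{1/2}$ from $z$. For these facts see \cite{GM}.

We also need the Ahlfors--Bers theorem and the standard distortion estimates \cite{AIM}. Let $|\mu|\le1$ on $\C$. For complex $s$ with $|s|\le1/2$, let $F_s$ be the quasiconformal map with Beltrami coefficient $s\mu$ that fixes $0,1,\infty$. The maps $F_s$ are uniformly quasisymmetric and depend holomorphically on $s$. On bounded sets,
\begin{equation}\label{eq:holder}
c|z-z'|^3\le|F_s(z)-F_s(z')|\le C|z-z'|^{1/3}.
\end{equation}
Moreover
\begin{equation}\label{eq:AB}
\frac{d}{ds}F_s(z)\Big|_{s=0}=-\int_\C\mu(w)\,\frac{z(z-1)}{w(w-1)(w-z)}\,dm(w).
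\end{equation}

\section{The snowflake maze}

The lower bound is short and independent of the rest of the paper.

\begin{proposition}[Lower bound]\label{prop:lower}
There is $c>0$ such that $S(n)\ge n^c$ for large $n$.
\end{proposition}

\begin{proof}
Extend the natural parametrization of the Koch curve to a quasiconformal map $F$ of $\C$. Then $|F(x)-F(x')|\asymp|x-x'|^\gamma$ on $[0,1]$, with $\gamma=\log3/\log4$. Scale $F$ so that $\diam F(B(0,4))\le1/2$.

For small $\delta$, let $\phi$ map $F(\{|\Im z|<\delta\})$ conformally onto $\{|\Im\zeta|<2\pi\}$, preserving the two ends, with $\Re\phi(F(0))=0$. Translate so that $\phi(0)=0$. The maps $\Theta(z)=\phi(F(\delta z))$ are uniformly quasiconformal between two fixed strips and preserve the ends. Such maps form a compact family modulo horizontal translations. Hence $|\Re\Theta(z)|\le C(1+|\Re z|)$, preimages of vertical segments have bounded diameter, and the preimage of $\{|\Im\zeta|\le\pi\}$ lies in $\{|\Im z|\le1-c\}$. With $X=\Re\phi(F(1))$ we get
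\[
W:=\phi^{-1}\bigl([-1,X]\times[-\pi,\pi]\bigr)\subset E:=F\bigl([-1,2]\times[-(1-c)\delta,(1-c)\delta]\bigr).
\]

The function $1-e^\phi$ is holomorphic and bounded by $e^{C/\delta}$ on $E'=F((-2,3)\times(-\delta,\delta))$. Outside $E'$, the Green function of the exterior of $E$ with pole at infinity is at least $\delta^C$. Indeed, the corresponding bound for the two rectangles is $c\delta$, and Mori's theorem transfers it. The $k$-th Faber polynomial of any continuum is bounded on that continuum by $Ck$ \cite{KP}. Truncating the Faber series therefore gives a polynomial $p$ of degree $n_0\le\delta^{-C}$ with $p(0)=0$ and $|p-(1-e^\phi)|\le1/4$ on $E$. In particular $\Re p\ge1/4$ on the left, top and bottom sides of $W$. By the Bernstein--Walsh inequality, $|p|\le M:=e^{C/\delta}C^{n_0}$ on $\overline\D$.

Put $q=1+p/(2M)$ and, for $n>n_0$,
\[
f(z)=q(z)+z^n\,\overline{q(1/\bar z)} .
\]
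This polynomial is monic of degree $n$. Its zeros lie on $\partial\D$, because the second summand divided by the first is a Blaschke product of degree $n$. On $E$ we have $|z|\le1/2$, so $|f-q|\le2^{n_0+1-n}$. If $n\ge\delta^{-C}$ with $C$ large, then $|f|>1$ on three sides of $W$.

A path in $E_f$ from $0$ to $\partial\D$ must then run inside $W$ to the fourth side. Its preimage under $F$ stays in $\{|\Im z|<\delta\}$ and crosses at least $c/\delta$ of the lines $\Re z=j\delta$, $0\le j\le1/\delta$. By quasisymmetry, each passage between consecutive lines costs length at least $c\delta^\gamma$. Thus $S(n)\ge c\delta^{\gamma-1}$, and we take $\delta=n^{-1/C}$.
\end{proof}

\section{Configurations and an area inequality}\label{sec:area}

We first prove Theorem~\ref{thm:two} in an asymptotic form.

\begin{definition}
An \emph{$A$-configuration} with parameters $N,r,\omega_+,\omega_-$ consists of disjoint simply connected domains $\Omega_\pm\subset B(0,A)$, Green functions $g_\pm$ with poles $o_\pm$, and points $x_j\in B(0,A)$, $p_j^\pm\in\Omega_\pm$ for $1\le j\le N$, such that
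\[
|x_i-x_j|\ge\frac rA\quad(i\ne j),\qquad |p_j^\pm-x_j|\le Ar,\qquad |o_\pm-x_j|\ge\frac1A,\qquad \frac{\omega_\pm}A\le g_\pm(p_j^\pm)\le\omega_\pm .
\]
Put $h=\log N$. A pair $(T,K)$ is \emph{attainable} if there is a sequence of $A$-configurations, with $A$ fixed and $N\to\infty$, along which
\[
\frac1h\log\frac1{Nr^2}\to T,\qquad \frac1h\log\frac1{N\omega_\pm}\to K_\pm,\qquad K=\frac{K_++K_-}2,
\]
all limits being finite.
\end{definition}

Here $\omega_\pm$ are numbers. Our aim is the inequality $1/T\le1+\beta K$. In Sections~\ref{sec:area}--\ref{sec:morse} we fix such a sequence. Along it $r\to0$, and $\omega_\pm\to0$ by \eqref{eq:koebe}. Constants may depend on $A$. Replacing $\Omega_\pm$ by $\{g_\pm>\omega_\pm/(2A)\}$ and doubling $A$, we may assume that both boundaries are analytic curves. Note that the segment $[p_j^+,p_j^-]$ meets both boundaries.

Let $\ell_j$ be the convolution of $\log|z-x_j|$ with a standard radial mollifier of radius $r$, and put $B_j=B(x_j,r)$. Then $\ell_j\ge\log|z-x_j|$, with equality outside $B_j$. The first and second derivatives of $\ell_j$ are $O(r^{-1})$ and $O(r^{-2})$. Set
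\[
u=\frac1N\sum_j\ell_j,\qquad \rho=\frac12\Delta u,\qquad Q=2\partial^2u .
\]
Then $\int\rho\,dm=1$ and $0\le\rho\le C/(Nr^2)$. The Hessian of $u$ has eigenvalues $\rho\pm|Q|$. Let $D(z)$ be the least number $t\ge1$ such that
\begin{equation}\label{eq:D}
u(\xi)-u(z)-\nabla u(z)\cdot(\xi-z)\le\frac t2|\xi-z|^2\qquad\text{for all }\xi\in\C .
\end{equation}
The function $D$ is bounded, and $D\ge\rho+|Q|$.

\begin{lemma}[Area inequality]\label{lem:area}
We have
\[
I:=\int_{B(0,2A)}\Bigl(D+\frac{|Q|^2}D\Bigr)dm\le2Th+o(h).
\]
\end{lemma}

\begin{proof}
Fix $t>1$. The map $z\mapsto z-\nabla u(z)/t$ sends $\{D\le t\}$ onto $\C$. Indeed, $x$ is the image of any point at which $u(\xi)-\frac t2|\xi-x|^2$ is maximal. On $\{D\le t\}$ the Jacobian is $(1-\rho/t)^2-|Q|^2/t^2\ge0$.

At infinity $\nabla u=1/\bar z+O(|z|^{-2})$. So the image of $\{D\le t\}\cap B(0,L)$ contains a disk of radius $L-1/(tL)-O(L^{-2})$. Comparing areas and letting $L\to\infty$, we get
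\[
m\{D>t\}+\frac1{t^2}\int_{D\le t}|Q|^2\,dm\le\frac2t\int_{D>t}\rho\,dm+\frac1{t^2}\int_{D\le t}\rho^2\,dm .
\]
Integrate over $t>1$ and use $\rho\le D$. This gives
\[
\int_\C\Bigl(D-1+\frac{|Q|^2}D\Bigr)dm\le2\int\rho\log D\,dm+1 .
\]
By Jensen's inequality, $\int\rho\log(D/\rho)\,dm\le\log I$. Hence $I\le2\log\frac1{Nr^2}+2\log I+O(1)$, which proves the lemma.
\end{proof}

\section{An adapted weight}

In this section and the next we work on one side. We write $\Omega,o,p_j,\omega,K_*$ for $\Omega_\pm,o_\pm,p_j^\pm,\omega_\pm,K_\pm$. Let $w=e^{-y+i\theta}$ be a conformal coordinate mapping $\Omega$ onto $\D$ and $o$ to $0$, so that $y$ is the Green function. Let $(\theta_j,y_j)$ be the coordinates of $p_j$. In this section gradients are taken in $(\theta,y)$.

Points $p_j$ whose angles lie in an interval of length $\omega$ are at bounded hyperbolic distance from each other. By \eqref{eq:koebe} they are within $Cr$ of each other. So every such interval contains $O(1)$ of the $\theta_j$. In particular $K_*\ge0$. Put
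\[
M=\frac1N\sum_j\frac{g_j}{y_j},\qquad g_j=g_\Omega(\cdot,p_j).
\]
This function is positive and harmonic in $\{y>\omega\}$, and $M(o)=1$. Harnack's inequality gives
\begin{equation}\label{eq:harnack}
|\nabla M|\le M/\sinh(y-\omega).
\end{equation}
Choose a smooth cutoff $0\le\eta(y)\le1$, supported in $(2\omega,\log2)$ and equal to $1$ on $[3\omega,1/2]$. Define
\[
b=\eta(y)\,(y-\omega)\frac{|\nabla M|}M,\qquad \chi=1-\frac{b^2}3 .
\]
Then $0\le b\le1$ and $b^2$ is smooth. The function $b$ will be the modulus of our Beltrami coefficient.

\begin{lemma}[Entropy estimate]\label{lem:entropy}
We have
\[
\frac1{2\pi}\iint\frac{b^2M}y\,d\theta\,dy\le\frac1{2\pi}\iint b\,|\nabla M|\,d\theta\,dy=K_*h+o(h).
\]
\end{lemma}

\begin{proof}
The inequality holds pointwise. Let $\mathcal E(y)=\frac1{2\pi}\int M\log M\,d\theta$. On $\{y=2\omega\}$ the function $M_j=g_j/y_j$ has mean one and is comparable to $\omega/(\omega^2+|\theta-\theta_j|^2)$. By the spacing of the $\theta_j$, we have $M_j/N\le M\le C/(N\omega)$ there. Integrating the logarithms of these bounds against $M_j$ and averaging gives
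\[
\mathcal E(2\omega)=\log\frac1{N\omega}+O(1).
\]
On the other hand,
\[
\mathcal E''=\frac1{2\pi}\int\frac{|\nabla M|^2}M\,d\theta,\qquad
\mathcal E(2\omega)=\int_{2\omega}^\infty(y-2\omega)\,\mathcal E''\,dy .
\]
By \eqref{eq:harnack}, $0\le\mathcal E''\le\sinh^{-2}(y-\omega)$. So the last integral differs by $O(1)$ from $\int\eta(y)(y-\omega)\mathcal E''\,dy$, which is the second integral in the statement.
\end{proof}

We need one existence theorem \cite{AC}. Consider $\Delta v=F(w,v,\nabla v)$ in $\D$, with $v=0$ on $\partial\D$, where $F$ is smooth and $|F|\le C(1+|\nabla v|^2)$. If a subsolution lies below a supersolution, then there is a smooth solution between them.

\begin{lemma}[The weight]\label{lem:weight}
There is a smooth function $\psi$ on $\Omega\setminus\{o\}$, without critical points, such that
\[
\Delta\psi=\chi|\nabla\psi|^2,\qquad \frac1N\sum_j\psi(p_j)\le\Bigl(1+\frac32K_*\Bigr)h+o(h).
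\]
It has the form $\psi=-\log(y+v)$, where $v\le0$ is smooth on $\overline\Omega$, and $y+v$ vanishes on $\partial\Omega$ with nonzero gradient.
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, with $\vartheta(t)=0$ for $t\le\delta/2$, with $\vartheta(t)=1/t$ for $t\ge\delta$, and with $0\le\vartheta(t)\le1/t$ in between. In the coordinate $w$, solve the conformally invariant equation
\[
\Delta v=\tfrac13b^2\,\vartheta(y+v)\,|\nabla(y+v)|^2,\qquad v|_{\partial\D}=0 .
\]
The constant $0$ is a supersolution. The constant $-\log2$ is a subsolution, because $y<\log2$ on the support of $b$. So there is a solution with $-\log2\le v\le0$.

Put $U=y+v$. It is harmonic where $U<\delta/2$, hence positive by the minimum principle. The equation shows that $U^{2/3}$ is superharmonic. Since $U\ge\log2$ on $\{y=\log4\}$, we get $U^{2/3}\ge cy$ for $y\le\log4$, with $c$ independent of $\delta$. For small $\delta$, therefore, $U\ge\delta$ on the support of $b$. Then $\psi=-\log U$ satisfies $\Delta\psi=\chi|\nabla\psi|^2$.

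The function $P=w\,\partial_wU$ is smooth on $\overline\D$ and satisfies $|\bar\partial P|\le C_N|P|$. It is negative on $\partial\D$ by Hopf's lemma. By the similarity principle, $P$ is a holomorphic function times the exponential of a continuous function. Its winding number on $\partial\D$ is zero, so it has no zeros. Thus $\psi$ has no critical points.

Finally let $q=\psi+\log y$ and $\mathbf n=-y\nabla\psi$, with components $\mathbf n_\theta,\mathbf n_y$. A direct computation gives
\[
y\,\Delta(yq)=\chi|\mathbf n|^2-2\mathbf n_y+1\ge1-\frac1\chi\ge-\frac{b^2}2 .
\]
The function $yq=-y\log(1+v/y)$ is bounded near $o$ and vanishes on $\partial\Omega$. By the maximum principle,
\[
y_j\,q(p_j)\le\frac1{2\pi}\iint g_j\,\frac{b^2}{2y}\,d\theta\,dy .
\]
By Lemma~\ref{lem:entropy}, the average of the $q(p_j)$ is at most $\frac12K_*h+o(h)$. It remains to add $\log(1/y_j)=(1+K_*)h+o(h)$.
\end{proof}

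\section{Counting critical points}\label{sec:morse}

Derivatives are now taken in the original variable $z$. Note that $|\nabla\psi|\to\infty$ at $o$ and at $\partial\Omega$.

\begin{lemma}[Saddles and minima]\label{lem:morse}
Let $\ell$ be smooth and subharmonic on $\C$, let $k>0$, and put
\[
\Phi=k\psi+\ell,\qquad Z=\frac{\partial\Phi}{k\,\partial\psi}.
\]
If $p\in\Omega$ and $y(p)<1$, then
\begin{equation}\label{eq:morse}
\int_\Omega\Bigl[(\log|Z|+1-\Re Z)\,k\Delta\psi+\log|Z|\,\Delta\ell\Bigr]dA\ge2\pi\Bigl(\min_{y=1}\Phi-\Phi(p)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\log|Z|+1-\Re Z\le\frac12|Z-1|^2$ and $\Delta\psi\le|\nabla\psi|^2$. So the integrand is bounded above, uniformly under addition of a small linear function to $\ell$. By Sard's theorem and Fatou's lemma we may assume that the critical points of $\Phi$ are nondegenerate. There are finitely many, since $Z\to1$ at $o$ and at $\partial\Omega$. They are minima or saddles, since $\Phi$ is subharmonic.

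Away from these points consider the form
\[
\tau=\log|Z|\,{*d\Phi}-{*d\ell}-\Phi\,d\arg Z,\qquad\text{where } d\Phi+i\,{*d\Phi}=2\,\partial\Phi\,dz .
\]
We have
\[
d\log|Z|\wedge{*d\Phi}+d\arg Z\wedge d\Phi=4\Re(\partial\Phi\;\bar\partial\log Z)\,dA=(\Delta\Phi-k\Delta\psi\,\Re Z)\,dA .
\]
Hence $d\tau$ is the integrand of \eqref{eq:morse}.

Apply Stokes' theorem. On a level curve of $y$ close to $o$ or to $\partial\Omega$, integration by parts gives
\[
\oint\tau=\Im\oint2k\,\partial\psi\,(Z\log Z-Z+1)\,dz .
\]
The last integrand is $O(1/|\nabla\psi|)$, so these terms tend to zero. The winding number of $Z$ is $+1$ at a saddle and $-1$ at a minimum. The left side of \eqref{eq:morse} therefore equals
\[
2\pi\Bigl(\sum_{\text{saddles}}\Phi-\sum_{\text{minima}}\Phi\Bigr).
\]

The function $\Phi$ tends to $-\infty$ at $o$ and to $+\infty$ at $\partial\Omega$. For a regular value $t$, every component of $\{\Phi\le t\}\cup\{o\}$ is a closed disk, by the maximum principle. So the number $\nu(t)$ of components is the Euler characteristic. It equals one, plus the number of minima below $t$, minus the number of saddles below $t$. Also $\nu(t)=1$ for large $|t|$. The difference of the two sums is thus $\int(\nu(t)-1)\,dt$. We always have $\nu\ge1$. If $\Phi(p)<t<\min_{y=1}\Phi$, then $p$ and $o$ lie in different components, so $\nu(t)\ge2$.
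\end{proof}

\begin{lemma}[Lower bound on one side]\label{lem:side}
For fixed $\kappa>0$,
\[
\int_\Omega\chi D\,dm\ge\Bigl[\kappa(1+T)-\kappa^2\Bigl(1+\frac32K_*\Bigr)\Bigr]h-o(h).
\]
\end{lemma}

\begin{proof}
Put $k=\kappa/2$ and $V=1/(2k\,\partial\psi)$. Then
\begin{equation}\label{eq:V}
|V|^2\,k\Delta\psi=\chi/k,\qquad |\bar\partial V|\le1/(2k).
\end{equation}
Extended by zero at $o$ and outside $\Omega$, the function $V$ is continuous. So it is the Cauchy transform of a bounded function supported in $B(0,A)$, and it has modulus of continuity $O(t\log(1/t))$. Since $B_j$ is within $Cr$ of $\partial\Omega$, we get $|V|\le Cr\log(1/r)$ on $B_j$.

Apply Lemma~\ref{lem:morse} with $\ell=\ell_j$ and $p=p_j$, so that $Z=1+2V\partial\ell_j$. On $B_j$ we have $|Z|\le C\log(1/r)$. The term containing $\Delta\ell_j$ is therefore at most $o(h)$. Put
\[
R_j(z)=\ell_j(z+V)-\ell_j(z)-\nabla\ell_j(z)\cdot V .
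\]
Outside $B_j$ we have $Z=(z+V-x_j)/(z-x_j)$, and hence $\log|Z|+1-\Re Z\le R_j$. Inside $B_j$ the same inequality holds up to an error $C|V|^2/r^2$. By \eqref{eq:V} this error contributes $O(1)$ to the integral.

On $\{y=1\}$ we have $\psi\ge0$. We also have $|z-x_j|\ge c$ there, by \eqref{eq:koebe} applied to $z$, $o$ and a boundary point near $x_j$. Finally $\ell_j(p_j)\le\log r+O(1)$. Thus
\[
\int_\Omega R_j\,k\Delta\psi\,dA\ge2\pi\Bigl(\log\frac1r-k\psi(p_j)\Bigr)-o(h),
\]
uniformly in $j$. By \eqref{eq:D}, the average of the $R_j$ is at most $D|V|^2/2$. Using \eqref{eq:V}, we obtain
\[
\int_\Omega\chi D\,dm\ge4k\log\frac1r-\frac{4k^2}N\sum_j\psi(p_j)-o(h).
\]
Now insert $2\log(1/r)=(1+T)h+o(h)$ and Lemma~\ref{lem:weight}.
\end{proof}

From here on, $b$ denotes the function constructed above on each of $\Omega_+$ and $\Omega_-$, and zero elsewhere.

\begin{proposition}[Both sides together]\label{prop:both}
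We have
\[
(1-T)^2\le6TK,\qquad \int b\,|Q|\,dm\le\beta KT^2h+o(h).
\]
In particular $T>0$ and $1/T\le2+6K$.
\end{proposition}

\begin{proof}
Pointwise, $D+|Q|^2/D\ge\chi D+\frac2{\sqrt3}b|Q|$. The two domains are disjoint, so Lemmas~\ref{lem:area} and \ref{lem:side} give, for every $\kappa>0$,
\[
0\le\int b\,|Q|\,dm\le\sqrt3\,\Bigl[T-\kappa(1+T)+\kappa^2\Bigl(1+\frac32K\Bigr)\Bigr]h+o(h).
\]
The bracket is therefore nonnegative. Minimizing it in $\kappa$ gives the first assertion. The choice $\kappa=T$ gives the second.
\end{proof}

\section{Completion of the two-sided estimate}

\begin{proposition}[Attainable pairs]\label{prop:attain}
Every attainable pair satisfies $1/T\le1+\beta K$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and put
\[
\Xi(T,K)=\frac1T-\beta K-\delta K^2 .
\]
It suffices to show that the supremum $\Xi^*$ of $\Xi$ over attainable pairs is at most $1$. Suppose not. By Proposition~\ref{prop:both}, the attainable pairs with $\Xi>1$ satisfy $c_\delta\le T<1$ and $0\le K\le C_\delta$. In particular $\Xi^*$ is finite. Take such a pair, and a sequence of configurations realizing it.

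Define $\mu$ by requiring $|\mu|=b$ and $\mu\,\partial y\,\partial M\ge0$ on each of $\Omega_\pm$. Let $F_s$ be the associated maps. For real $s$ put
\[
r_j(s)=|F_s(x_j+r)-F_s(x_j)|,\qquad y_j^\pm(s)=g_{F_s(\Omega_\pm)}\bigl(F_s(p_j^\pm),F_s(o_\pm)\bigr).
\]
A dot will denote the derivative at $s=0$.

\emph{Change of the radii.} The function $\log r_j(s)$ is harmonic in the complex disk $|s|<1/2$. By \eqref{eq:holder} it is bounded there by $C_\delta h$ for large $N$. By \eqref{eq:AB},
\[
\frac{\dot r_j}{r}=-\Re\int\frac{\mu(z)\,dm(z)}{(z-x_j)(z-x_j-r)}+O(1)=\Re\int2\mu\,\partial^2\ell_j\,dm+O(1).
\]
Proposition~\ref{prop:both} now gives
\begin{equation}\label{eq:dr}
-\frac1N\sum_j\frac{\dot r_j}r\le\beta KT^2h+o(h).
\end{equation}

\emph{Change of the Green functions.} Fix one side. Transfer $\mu$ to $\D$ by the coordinate $w$, and extend it by reflection to a coefficient $\tilde\mu$ on $\C$. Let $H_s$ be the normalized maps for $s\tilde\mu$. Write $w_j=w(p_j)$ and $w_j^*=1/\overline{w_j}$. For real $s$, the map $H_s$ commutes with reflection in $\partial\D$, and $H_s\circ w\circ F_s^{-1}$ is conformal. Hence
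\[
2y_j(s)=\log\frac{H_s(w_j^*)}{H_s(w_j)} .
\]
The right side is holomorphic in $s$, and its modulus lies between $c\omega^3$ and $C\omega^{1/3}$. So $\log y_j(s)$ also extends to a harmonic function bounded by $C_\delta h$. By \eqref{eq:AB} and symmetry,
\[
2\dot y_j=-\int_\C\frac{\tilde\mu(w)}w\Bigl(\frac1{w-w_j^*}-\frac1{w-w_j}\Bigr)dm=8\Re\int_\D\tilde\mu\;\partial_wy\;\partial_wg_j\,dm .
\]
The choice of $\mu$ and Lemma~\ref{lem:entropy} give
\begin{equation}\label{eq:dy}
\frac1N\sum_j\frac{\dot y_j^\pm}{y_j^\pm}=\frac1\pi\iint b\,|\nabla M|\,d\theta\,dy=2K_\pm h+o(h).
\end{equation}

\emph{A better pair.} Put
\[
T_j(s)=\frac1h\log\frac1{Nr_j(s)^2},\qquad K_j(s)=\frac1{2h}\log\frac1{N^2y_j^+(s)\,y_j^-(s)} .
\]
At $s=0$ these equal $T+o(1)$ and $K+o(1)$, uniformly in $j$. Their first two derivatives are bounded by $C_\delta$ for $|s|\le1/4$. By \eqref{eq:dr}, the average of the $\dot T_j$ is at most $2\beta KT^2+o(1)$. By \eqref{eq:dy}, the average of the $\dot K_j$ is $-2K+o(1)$. For fixed $0<s<s_\delta$, Taylor's formula yields
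\begin{equation}\label{eq:gain}
\frac1N\sum_j\Xi\bigl(T_j(s),K_j(s)\bigr)\ge\Xi(T,K)+4\delta K^2s-C_\delta s^2-o(1).
\end{equation}

Sort the indices into $O(h^3)$ classes by the dyadic sizes of $r_j(s)$, $y_j^+(s)$ and $y_j^-(s)$. Discarding the classes with fewer than $N/h^4$ members changes the average in \eqref{eq:gain} by $o(1)$. So \eqref{eq:gain} also holds for the average over some single class with $N^{1-o(1)}$ members. Within this class $T_j(s)$ and $K_j(s)$ vary by $o(1)$. By quasisymmetry, the images under $F_s$ of the domains, the poles and the points of this class form an $A'$-configuration, where $A'$ depends only on $A$. Passing to a subsequence, we obtain a new attainable pair, and hence
\[
\Xi^*\ge\Xi(T,K)+4\delta K^2s-C_\delta s^2\qquad(0<s<s_\delta).
\]
Now let $\Xi(T,K)\to\Xi^*$. The last inequality forces $K\to0$. Then $T\to1$ by Proposition~\ref{prop:both}. Thus $\Xi^*=1$, a contradiction.
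\end{proof}

\begin{remark}[Order of the limits]
The constant $A$ may change from one attainable pair to another. It enters only through terms that are $o(h)$, and these disappear when $N\to\infty$. The constants $C_\delta$ and $s_\delta$ depend on $\delta$ alone.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that the left side of \eqref{eq:two} tends to infinity along a sequence. By \eqref{eq:koebe}, $g_\pm(p_j^\pm)\le C\sqrt r$. Hence $N\to\infty$, and $r$, $\omega$ and all $g_\pm(p_j^\pm)$ lie between $N^{-C}$ and $N^{-c}$. We reduce to bounded domains.

Follow the hyperbolic geodesic from $p_j^\pm$ towards the pole until it first reaches $|z|=2$. Its hyperbolic length is at most $\log(1/g_\pm(p_j^\pm))+O(1)=O(h)$. So it contains a point with $3/2\le|z|\le2$ at distance at least $c/h$ from $\partial\Omega_\pm$. Keeping a proportion $ch^{-4}$ of the indices, we may assume that for each sign these points lie within $c/(10h)$ of one of them, $o_\pm$.

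Fix a large $L$, and let $\Omega_\pm'$ be the component of $\Omega_\pm\cap B(0,L)$ containing $o_\pm$. For $z\in\Omega_\pm'\cap B(0,3)$, the maximum principle and \eqref{eq:koebe} give
\[
0\le g_{\Omega_\pm}(\cdot,z)-g_{\Omega'_\pm}(\cdot,z)\le CL^{-1/2}\quad\text{in }\Omega_\pm'.
\]
Evaluating at $z$, we see that the two hyperbolic densities differ there by a factor at most $1+CL^{-1/2}$. Therefore
\[
\log\frac1{g_{\Omega'_\pm}(p_j^\pm,o_\pm)}\le(1+CL^{-1/2})\log\frac1{g_\pm(p_j^\pm)}+O(1).
\]
Sorting by the dyadic sizes of the new Green functions leaves $A$-configurations with $N^{1-o(1)}$ points. Along a subsequence we get an attainable pair with $1+K\le(1+CL^{-1/2})\lambda$, where $\lambda=\lim h^{-1}\log(1/\omega)>0$.

Proposition~\ref{prop:attain} gives $T\ge2\kappa-\kappa^2/T\ge2\kappa-\kappa^2(1+\beta K)$, that is,
\[
1+2\kappa+(\beta-1)\kappa^2\le1+T+\beta\kappa^2(1+K).
\]
The failure of \eqref{eq:two} says that the left side is at least $1+T+(\beta\kappa^2+\eps)\lambda$. This is impossible for large $L$.
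\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
After a M\"obius map the curve passes through infinity. The statement is local, so we may rescale and consider only points $x\in B(0,1/2)$, with the poles outside $B(0,2)$. Jensen's formula gives $\omega_\pm(B(x,r))\le C\sup_{B(x,2r)}g_\pm$. By Theorem~\ref{thm:two} and the Vitali covering lemma, the points at which the product is at least $r^{2\alpha}$ for some $r\in[2^{-i-1},2^{-i}]$ can be covered by $2^{i(d_\kappa+o(1))}$ disks of radius $C2^{-i}$, where
\[
d_\kappa=\frac{2+\alpha\beta\kappa^2}{1+2\kappa+(\beta-1)\kappa^2}.
\]
Hence $d\le d_\kappa$ for all $0<\kappa\le1$. Small $\kappa$ shows that $d<2$. If $d\le1$ there is nothing to prove. Otherwise take $\kappa=(2-d)/d$ and simplify.
\end{proof}

\section{Gradient lines of polynomials}

We now apply Theorem~\ref{thm:two} to arcs on which a polynomial has constant argument. The next lemma supplies the required harmonic measure.

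\begin{lemma}[Monotone polynomials]\label{lem:monotone}
Let $P$ be a real polynomial of degree at most $2n$, with $P(0)=0$, strictly increasing on $[0,\infty)$ and strictly decreasing on $(-\infty,0]$. If $x>0$ and $E\subset\{t\in\R:x/2\le|t|\le2x\}$ is measurable, then
\[
\int_E|P'/P|\,dt\le Cn\sqrt{|E|/x}.
\]
\end{lemma}

\begin{proof}
List the zeros of $P$ with multiplicity, and replace those in the upper half-plane by their conjugates. Call the resulting points $\zeta_i$, and put $V(w)=\sum_i1/(w-\zeta_i)$. For real $t\ne0$ we have $\Re V=P'/P$ and $\Im V\le0$. Since $tP'/P\ge0$, it follows that $\Im(tV^2)\le0$.

The rational function $wV(w)^2$ has only one pole in the closed upper half-plane. It is a simple pole at $0$, with positive residue. At infinity $wV^2\sim(\deg P)^2/w$. So $wV^2$ is the Cauchy transform of a positive measure on $\R$ of mass at most $4n^2$. Kolmogorov's weak-type inequality gives
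\[
\bigl|\{t:|t|\,(P'/P)^2>\lambda\}\bigr|\le Cn^2/\lambda .
\]
Integrating this distribution bound over $E$ proves the lemma.
\end{proof}

\begin{proposition}[Length of a gradient line]\label{prop:gradient}
Let $G$ be a polynomial of degree at most $n$, where $n\ge2$, and let $X$ be a positive integer. Let $\Psi$ be holomorphic on $\{-1<\Re\zeta<X+1,\ |\Im\zeta|<1/2\}$, with $G(\Psi(\zeta))=c_0e^\zeta$ and $c_0\ne0$. Then, for every $\eps>0$,
\[
\length\Psi([0,X])\le C_\eps\,n^{\sigma+\eps}\diam\Psi([0,X]).
\]
\end{proposition}

\begin{proof}
We may shift $\zeta$ by a small imaginary constant, narrow the rectangle, divide $G$ by a constant, and pass to the limit at the end. So we assume that $c_0=1$ and that $G$ has no positive critical value.

The map $\Psi$ is univalent. Put $z_k=\Psi(k)$ and $r_k=|\Psi'(k)|$. By Koebe's theorems, $\Psi([k-1,k])$ has length comparable to $r_k$, and
\begin{equation}\label{eq:sep}
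|z_k-z_{k'}|\ge cr_k\qquad(k'\ne k).
\end{equation}
Group the indices $k\ge1$ by the dyadic size of $\diam\Psi([0,k])$. After rescaling and summing a geometric series, it suffices to prove
\[
\sum r_k\le C_\eps n^{\sigma+\eps},
\]
where $z_0=0$ and the sum is over those $k$ with $1/2<\diam\Psi([0,k])\le1$. By \eqref{eq:sep}, the terms exceeding a small constant contribute $O(1)$. We discard them.

\emph{Opening the arc.} The arc extends to a component of $G^{-1}((0,\infty))$. Its closure $\Gamma$ is a simple arc from a zero of $G$ to infinity. Let $\phi$ map the upper half-plane conformally onto $\C\setminus\Gamma$, sending $0$ to the tip and $\infty$ to $\infty$. By reflection, $P=G\circ\phi$ is a real polynomial. It takes a nonreal value at most $n$ times in each half-plane, so it satisfies the hypotheses of Lemma~\ref{lem:monotone}.

Let $x_k^-<0<x_k^+$ be the real solutions of $P=e^k$. Both are mapped to $z_k$. Let $I_k^\pm$ be the interval between $x_{k-1}^\pm$ and $x_k^\pm$, and put
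\[
w_k^\pm=x_k^\pm+i|I_k^\pm|,\qquad p_k^\pm=\phi(w_k^\pm),\qquad L_k=x_k^+-x_k^- .
\]
From each point of the segment $(x_k^\pm,w_k^\pm]$, the interval $I_k^\pm$ has harmonic measure at least $1/4$. By Beurling's theorem,
\begin{equation}\label{eq:near}
\phi\bigl([x_k^\pm,w_k^\pm]\bigr)\subset B(z_k,Cr_k).
\end{equation}
Markov's inequality on $[x_k^-,x_k^+]$ gives $|P'|\le8n^2e^k/L_k$. Hence
\begin{equation}\label{eq:markov}
L_k/(16n^2)\le|I_k^\pm|\le|x_k^\pm|\le L_k .
\end{equation}

\emph{Only a few scales occur.} Consider the closed square in the upper half-plane with base $[x_k^-,x_k^+]$. Its image under $\phi$ is compact and contains $\Psi([0,k])$. Every point of $\Gamma$ before $z_k$ is interior to this image, since all its preimages lie in the open base. So the boundary of the image lies in the image of the other three sides, which therefore has diameter at least $1/2$.

By \eqref{eq:markov}, the part of those three sides between $w_k^+$ and $w_k^-$ has hyperbolic length $O(\log n)$. By \eqref{eq:near}, its image starts in $B(z_k,1/8)$ and reaches $\partial B(z_k,1/4)$. This part thus contains a point $w$ with
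\[
|\phi(w)|\le2,\qquad \dist(\phi(w),\Gamma)\ge c/\log n,\qquad L_k/(16n^2)\le\Im w\le L_k .
\]
The points with the first two properties are covered by $O(\log^2n)$ hyperbolic unit balls. Together with \eqref{eq:markov}, this shows that the indices fall into $O(\log^4n)$ classes of the form $|x_k^\pm|\in[x^\pm,2x^\pm]$.

\emph{One class.} Fix such a class. The integral of $|P'/P|$ over each $I_k^\pm$ is $1$. So by Lemma~\ref{lem:monotone} the class has at most $Cn$ members, and those with $r_k\le1/n$ contribute $O(1)$. If $J$ members satisfy $|I_k^+|\le tx^+$, with $t\le1/2$, the same lemma gives $J\le Cn\sqrt{Jt}$. The same holds for the other sign. Thus
\begin{equation}\label{eq:count}
\#\{k:|I_k^\pm|\le tx^\pm\}\le Cn^2t .
\end{equation}

Let $\Omega_\pm$ be the images under $\phi$ of the two quadrants of the upper half-plane, with poles $o_\pm=\phi(x^\pm(\pm1+i))$. Then $g_\pm(p_k^\pm)\ge c|I_k^\pm|/x^\pm$. Put
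\[
R_k=\min\{1,|z_k-o_+|,|z_k-o_-|\}.
\]
Fix a large constant $C_1$. By \eqref{eq:sep}, only $O(1)$ indices of each dyadic size of $r_k$ have $R_k\le C_1r_k$, and together they contribute $O(1)$. Split the others into $O(\log^2n)$ groups such that, in each group:
\begin{itemize}
\item $r_k\in[r,2r]$ and $R_k\in[R,2R]$ for some $r$ and $R\le1$;
\item the $z_k$ lie within $R/10$ of one of them, $z_*$;
\item the disks $B(z_k,2Cr)$ from \eqref{eq:near} are disjoint.
\end{itemize}
This is possible by \eqref{eq:sep}, and because the points with $R_k\le2R$ lie in three disks of radius $2R$.

Suppose that a group has $N$ members. By \eqref{eq:count}, at least half of them satisfy $g_\pm(p_k^\pm)\ge cN/n^2$ for both signs. Rescale $B(z_*,R/2)$ to $\D$ and apply Theorem~\ref{thm:two} with $\omega=cN/n^2$. Since $R\le1$, we obtain
\[
N^{1+2\kappa+(2\beta-1)\kappa^2}\,r^2\le C\,n^{2\beta\kappa^2+\eps}.
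\]
Choose $\kappa=1/(1+\sqrt{2\beta})$. Then $2\beta\kappa^2=(1-\kappa)^2$, so the exponent of $N$ is $2$. Also $\beta\kappa^2=\sigma$. Each group therefore contributes $O(Nr)=O(n^{\sigma+\eps/2})$. There are $O(\log^6n)$ groups in all.
\end{proof}

\section{Completion of the upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\eps>0$ and $n\ge2$, we have $S(n)\le C_\eps n^{\sigma+\eps}$.
\end{proposition}

\begin{proof}
As in \cite{Pendyala}, put $f^*(z)=\prod_j(1-\overline{a_j}z)$. Then $|f|\le|f^*|$ on $\overline\D$, and $f^*$ has no zeros in $\D$. If $f^*\equiv1$, a radius will do. Otherwise $f^*(0)=1$ shows that $0$ lies on the boundary of a component of $\{|f^*|<1\}$. This component is bounded and simply connected, with piecewise analytic boundary.

Let $\phi$ map the right half-plane conformally onto it, with $\phi(\infty)=0$. Then
\[
B(\tau):=f^*(\phi(\tau))=\prod_k\frac{\tau-\zeta_k}{\tau+\overline{\zeta_k}}
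\]
is a Blaschke product of degree at most $n$. After an affine change of $\tau$, a zero with the largest real part is $\zeta_1=1$.

Follow $\phi(\tau)$ as $\tau$ decreases from $\infty$ along the real axis. Since $|\phi(1)|\ge1$, this path first meets $\partial\D$ at some $\tau_0\ge1$. Until then it lies in $E_f$. As $\phi$ omits $0$, Koebe's theorem gives
\begin{equation}\label{eq:speed}
\tau|\phi'(\tau)|\le2|\phi(\tau)|\le2\qquad(\tau\ge\tau_0).
\end{equation}

The rational function $H=(1+B)/(1-B)$ has positive real part and is imaginary on the imaginary axis. So
\[
H(\tau)=c_\infty\tau+ic'+\sum_k\frac{c_k}{\tau-it_k},\qquad c_k>0,\quad c',t_k\in\R,\qquad c_\infty=\frac1{\sum_k\Re\zeta_k}\ge\frac1n .
\]
For real $\tau\ge1$ put
\[
a(\tau)=\frac{\Re H(\tau)}\tau=c_\infty+\sum_k\frac{c_k}{\tau^2+t_k^2}.
\]
Since $H(1)=1$, the function $a$ is nonincreasing with values in $[1/n,1]$. Also $|H'|\le a$, so $|H(\tau)|\le\tau$.

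Fix a small absolute constant $\eta$. Divide $[\tau_0,\infty)$ into $O(\log n)$ intervals $[\tau_1,\tau_2]$ with $a(\tau_1)\le(1+\eta)a(\tau_2)$. For the unbounded interval we take $\tau_2$ finite and let it tend to infinity at the end. Write $a_1=a(\tau_1)$. We claim that
\[
|H'(\tau)-a_1|\le C\eta a_1\qquad\text{for }|\arg\tau|\le1,\quad\tau_1\le|\tau|\le\eta\tau_2 .
\]
Indeed, $H'(\tau)-a_1=-\sum_kc_k\bigl[(\tau-it_k)^{-2}+(\tau_1^2+t_k^2)^{-1}\bigr]$. If $|t_k|\ge\tau_2$, the bracket has modulus at most $C\eta(\tau_1^2+t_k^2)^{-1}$. If $|t_k|<\tau_2$, it has modulus at most
\[
\frac C{\tau_1^2+t_k^2}\le C\Bigl(\frac1{\tau_1^2+t_k^2}-\frac1{\tau_2^2+t_k^2}\Bigr).
\]
These terms sum to at most $C(a(\tau_1)-a(\tau_2))$, and the claim follows.

Integrate the claim from $\tau_1$, and use $|H(\tau_1)|\le\tau_1$ and $a_1\ge1/n$. This gives
\[
1-B(\tau)=\frac2{1+H(\tau)}=\frac{2}{a_1\tau}\bigl(1+O(\eta)\bigr)\qquad\text{for }|\arg\tau|\le1,\quad\frac{n\tau_1}\eta\le|\tau|\le\eta\tau_2 .
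\]
In the variable $\zeta=-\log\tau$, the map $\zeta\mapsto\log(a_1(1-B)/2)$ is therefore within $O(\eta)$ of the identity on a rectangle of height $2$. By Rouch\'e's theorem it has an inverse $\iota$ on the central rectangle of height $1$, shortened by $1$ at each end. This inverse is also within $O(\eta)$ of the identity.

The map $\Psi(\zeta)=\phi(e^{-\iota(\zeta)})$ satisfies $G\circ\Psi=(2/a_1)e^\zeta$, where $G=1-f^*$. For real $\zeta=-\log\tau$, Koebe's distortion theorem gives $|\Psi'(\zeta)|\asymp\tau|\phi'(\tau)|$ and $|\Psi(\zeta)|\le C$. Proposition~\ref{prop:gradient} bounds the length of the corresponding part of the path by $C_\eps n^{\sigma+\eps/2}$. The rest of $[\tau_1,\tau_2]$ has logarithmic length $O(\log n)$, so by \eqref{eq:speed} it contributes $O(\log n)$. Summing over the $O(\log n)$ intervals completes the proof.
\end{proof}

\section{Proof of the main theorem}

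The left inequality of Theorem~\ref{thm:main} is Proposition~\ref{prop:lower}. The right inequality follows from Proposition~\ref{prop:upper}, applied with $\eps/2$. \qed

\begin{remark}
The exact exponent of $S(n)$ remains open. The prediction \eqref{eq:conj} corresponds to Theorem~\ref{thm:two} with $\beta=2$. If that version holds, the proofs of Propositions~\ref{prop:gradient} and \ref{prop:upper} give $S(n)\le n^{2/9+o(1)}$ without change.
\end{remark}

\end{document}
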